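\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb{S}^2\setminus\{S\}}

\begin{document}

\title{Homogeneous solutions of stationary Navier-Stokes equations with one singularity on the unit sphere.\\ A short proof of a theorem of Li, Li and Yan}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Li and Yan classified the $(-1)$-homogeneous axisymmetric no-swirl solutions of the stationary Navier-Stokes equations that are smooth on the unit sphere away from the south pole. They then showed that curves of swirling solutions issue from one part of this family and not from another. We give a short proof of these results. The curves all come from one scalar fixed point equation $m=1+\beta^2T(m)$ for a bounded continuous function $m$, and nonexistence comes from Sturm's comparison theorem. We also correct the norm in which the curves converge on one boundary segment of the family.
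\end{abstract}

\tableofcontents

\section{Introduction}

We study solutions of the stationary Navier-Stokes equations in $\mathbb{R}^3$,
\begin{equation}\label{NS}
-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \operatorname{div}u=0,
\end{equation}
for which $u$ is $(-1)$-homogeneous and $p$ is $(-2)$-homogeneous. We identify such a pair with its restriction to $\mathbb{S}^2$.

The jets found by Landau \cite{Landau} are the only nonzero solutions of this kind that are regular on all of $\mathbb{S}^2$. This is due to Tian and Xin \cite{TianXin} in the axisymmetric case and to \v{S}ver\'ak \cite{Sverak} in general. Li, Li and Yan \cite{LLY} took up the next case, in which a singularity is allowed at the south pole $S$. Our purpose is to give a short proof of their main result, Theorem \ref{thm2} below, and of the classification on which it rests.

Let $\theta$ be the angle from the positive $x_3$-axis and $\phi$ the angle about it, and write $u=u_re_r+u_\theta e_\theta+u_\phi e_\phi$. Axisymmetry means that $u_r,u_\theta,u_\phi$ and $p$ are independent of $\phi$. The component $u_\phi$ is the \emph{swirl}. For axisymmetric pairs, (\ref{NS}) in polar coordinates reads, for $0<\theta<\pi$,
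\begin{equation}\label{polar}
\left\{
\begin{aligned}
&\frac{d^2u_r}{d\theta^2}+(\cot\theta-u_\theta)\frac{du_r}{d\theta}+|u|^2+2p=0,\\
&\frac{d}{d\theta}\Big(\frac12u_\theta^2-u_r+p\Big)=u_\phi^2\cot\theta,\\
&\Big(\frac{d}{d\theta}-u_\theta\Big)\Big(\frac{du_\phi}{d\theta}+u_\phi\cot\theta\Big)=0,\\
&u_r+\frac{du_\theta}{d\theta}+u_\theta\cot\theta=0.
\end{aligned}
\right.
\end{equation}
From now on, a \emph{solution} is a homogeneous axisymmetric solution of (\ref{NS}) off the half-line $\{(0,0,x_3)\mid x_3\le0\}$, with $u\in C^2(\Sp)$ and $p\in C^1(\Sp)$. We use the variable
\[
s:=\cos^2\frac\theta2\in(0,1],
\]
so that $S$ is at $s=0$ and the north pole is at $s=1$. A prime denotes $d/ds$.

Let $J:=J_1\cup J_2\cup J_3$, where
\[
J_1:=\{\tau<2,\ \sigma<1-\tfrac\tau4\},\quad
J_2:=\{\tau=2,\ \sigma<\tfrac12\},\quad
J_3:=\{\tau\ge2,\ \sigma=\tfrac\tau4\}
\]
are subsets of the $(\tau,\sigma)$-plane.

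\begin{thm}[\cite{LLY}, Theorem 1.1]\label{thm1}
The limits
\[
\tau=\lim_{\theta\to\pi^-}u_\theta\sin\theta,\qquad \sigma=\lim_{\theta\to0^+}\frac{u_\theta}{\sin\theta}
\]
define a bijection from the set of no-swirl solutions onto $J$. The solution $\bar u=u_{\tau,\sigma}$ corresponding to $(\tau,\sigma)$ lies in $C^\infty(\Sp)$. It has $\bar u_\theta=\frac{1-\cos\theta}{\sin\theta}\,\bar h$, where, with $b:=|1-\frac\tau2|$,
\begin{equation}\label{hbar}
\bar h=\begin{cases}
1-b-\dfrac{2b(1-2\sigma-b)s^b}{(1-2\sigma+b)+(2\sigma-1+b)s^b}&\text{on }J_1,\\[3mm]
1+\dfrac{2(1-2\sigma)}{(1-2\sigma)\ln s-2}&\text{on }J_2,\\[3mm]
\tau/2&\text{on }J_3.
\end{cases}
\end{equation}
\end{thm}

Define
\[
v(\theta):=\frac1{\sin\theta}\int_0^\theta\exp\Big(\int_{\pi/2}^{\vartheta}\bar u_\theta\Big)\sin\vartheta\,d\vartheta .
\]
The field $v\,e_\phi$ is called $v^2_{\tau,\sigma}$ in \cite{LLY}.

\begin{thm}\label{thm2}
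{\rm(i)} Let $K$ be a compact subset of $J_1$, of $J_2$, or of $J_3\cap\{\tau<3\}$. In the first two cases put $\kappa=\frac12$. In the third, fix any $\kappa$ with $\max_K\tau-2<\kappa<1$. There are $\delta,C>0$ and
\[
(u,p)\in C^\infty\big(K\times(-\delta,\delta)\times(\Sp)\big)
\]
such that each $(u,p)(\tau,\sigma,\beta;\cdot)$ is a solution, has nonzero swirl when $\beta\neq0$, and satisfies
\begin{equation}\label{est}
|u_r-\bar u_r|+\frac{|u_\theta-\bar u_\theta|}{\sin\theta}\le C\beta^2s^{-\kappa},\qquad |u_\phi-\beta v|\le C|\beta|^3v .
\end{equation}
Moreover $\partial_\beta u|_{\beta=0}=v\,e_\phi$, and
\begin{equation}\label{conv}
\begin{aligned}
\big\|\cos\tfrac\theta2\,(u-\bar u)\big\|_{L^\infty(\Sp)}&\le C|\beta|&&\text{if }K\subset J_1\text{ or }K\subset J_2,\\
\big\|\cos^{1+\kappa}\tfrac\theta2\,(u-\bar u)\big\|_{L^\infty(\Sp)}&\le C|\beta|&&\text{if }K\subset J_3.
\end{aligned}
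\end{equation}

{\rm(ii)} Let $(\tau,\sigma)\in J_3$ with $\tau>3$. Every solution with $\|\cos\frac\theta2\,(u_\theta-\bar u_\theta)\|_{L^\infty}<\frac{\tau-3}2$ has zero swirl. In particular, no sequence of solutions $u^i$ with nonzero swirl satisfies $\|\cos\frac\theta2\,(u^i-\bar u)\|_{L^\infty}\to0$.
\end{thm}

\begin{rmk}\label{rmk1}
This is Theorem 1.2 of \cite{LLY}, with one necessary correction. There the convergence
\begin{equation}\label{printed}
\big\|\cos\tfrac\theta2\,(u-\bar u)\big\|_{L^\infty(\Sp)}\to0\quad\text{as }\beta\to0
\end{equation}
is asserted for every $K$, the weight being written as $\sin\frac{\theta+\pi}{2}$. We obtain (\ref{printed}) for all three components on $J_1$ and $J_2$, and for $u_\theta$ on $J_3$. For the whole vector, (\ref{printed}) is false at every point of $J_3\cap\{\tau<3\}$, however the curve is chosen; see Proposition \ref{sharp}. What \cite[Section 4.4]{LLY} proves on $J_3$ is convergence with other weights, and our estimates have those weights, with $\kappa=2\epsilon$ in the notation of that section.

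Theorem \ref{thm2} adds the rates (\ref{est}), and it does not need to separate $\tau=2$ from $2<\tau<3$ in $J_3$. The local uniqueness statements and the asymptotic expansions of \cite{LLY} are further results, which we neither use nor reprove.
\end{rmk}

We also recover Corollary 1.1 of \cite{LLY}.

\begin{cor}\label{cor}
A solution with nonzero swirl and $\lim_{\theta\to\pi^-}u_\theta\sin\theta=\tau\in\mathbb{R}$ exists if and only if $\tau<3$.
\end{cor}

The existence proof in \cite{LLY} applies the implicit function theorem to a system for $(u_\theta\sin\theta,u_\phi\sin\theta)$ three times, in three different sets of weighted $C^2$ spaces. Nonexistence is deduced there from an asymptotic analysis at $S$. The same method is used in \cite{LLY3}, and it is the one described in the survey \cite{LiYan}. Here we write $u_\theta=(w'/w)\sin\theta$. Then $w$ solves a linear equation $2s^2w''=Vw$ with a nondecreasing potential $V$, the north pole is a regular point of this equation, and the swirl is an integral of $w^{-2}$. No-swirl solutions correspond to constant $V$. If $\bar w$ is one of them and $w=\bar wm$, the whole problem becomes $m=1+\beta^2T(m)$, and estimating $T$ amounts to integrating powers of $s$.

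Several ingredients are classical. The Riccati form of the no-swirl equations is due to Slezkin \cite{Slezkin}, and its linearization appears in \cite{Yatseyev,Squire}. For swirling flows, the linearization and the quadrature for the swirl belong to the line of work of Goldshtik and Shtern \cite{Goldshtik,GS}; see also \cite{PP}. Expressing the effect of the swirl as a signed integral of its square is an idea used by Serrin \cite{Serrin}. Wang, Xie and Zhang \cite{WXZ} recently exploited this sign for forced flows in a half-space. Local solutions with swirl near a singular ray are studied in \cite{Yan}. Our contribution is the form (\ref{sys}) of the one-singularity problem and the uniform argument built on it. The only results we quote are the contraction principle, the implicit function theorem and Sturm's comparison theorem.

Section 2 derives the equation for $w$, and Section 3 proves Theorem \ref{thm1}. Part (i) of Theorem \ref{thm2} is proved in Section 4. Section 5 contains part (ii), Corollary \ref{cor} and the justification of Remark \ref{rmk1}.

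\section{Reduction of equations}

Consider triples $(\beta,w,V)$, with $\beta\in\mathbb{R}$, $0<w\in C^2(0,1]$ and $V\in C(0,1]\cap C^1(0,1)$, that satisfy
\begin{equation}\label{sys}
2s^2w''=Vw,\qquad V'=\frac{s}{4(1-s)^3}\int_s^1\frac{W^2}{t^2}\,dt,\qquad\text{where }W(s):=\beta\int_s^1\frac{dt}{w^2}.
\end{equation}
To such a triple we associate
\begin{equation}\label{up}
\begin{gathered}
u_r=\Big(2s(1-s)\frac{w'}w\Big)',\qquad u_\theta=\frac{w'}{w}\sin\theta,\qquad u_\phi=\frac{W}{\sin\theta},\\
p=u_r-\frac12\Big(u_\theta^2+u_\phi^2+\big((1-s)^2V\big)''\Big).
\end{gathered}
\end{equation}

\begin{prop}\label{red}
{\rm(i)} Every solution has the form (\ref{up}) for a triple satisfying (\ref{sys}).

{\rm(ii)} Every such triple defines a solution in $C^\infty(\Sp)$. Suppose that $\beta$, $V(1)$ and $w|_I\in C^1(I)$ depend smoothly on some parameters, for each $I=[s_0,1]$ with $s_0>0$. Then $(u,p)$ is smooth jointly in the parameters and the point of $\Sp$.
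\end{prop}

\begin{proof}
We first rewrite (\ref{polar}) on $0<s<1$, using $\frac{d}{d\theta}=-\frac{\sin\theta}2\frac d{ds}$, $\sin^2\theta=4s(1-s)$ and $\cos\theta=2s-1$. Put $U=u_\theta\sin\theta$, $W=u_\phi\sin\theta$, $\Pi=\frac12u_\theta^2-u_r+p$ and
\[
F=2s(1-s)U'+2(2s-1)U+\tfrac12U^2,\quad\text{so that}\quad F'=2s(1-s)U''+4U+UU'.
\]
The last equation of (\ref{polar}) says $u_r=\frac12U'$. Given this, the first three say
\begin{equation}\label{three}
\tfrac14F''+2\Pi+u_\phi^2=0,\qquad 2\Pi'=-W^2\Big(\frac1{\sin^2\theta}\Big)',\qquad 2s(1-s)W''+UW'=0.
\end{equation}
The first of these determines $p$, and the second is then equivalent to
\[
s(1-s)F'''=-(W^2)'.
\]
Define $w>0$, up to a constant factor, by $U=4s(1-s)w'/w$. Put $V=2s^2w''/w$ and $Y=(1-s)^3V'$. Substitution gives $F=4(1-s)^2V$, and hence
\[
4Y=(1-s)F'+2F,\qquad 4Y'=(1-s)F''+F',\qquad 4Y''=(1-s)F'''.
\]
Thus (\ref{polar}) is equivalent to (\ref{up}) together with
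\begin{equation}\label{int}
2s^2w''=Vw,\qquad (w^2W')'=0,\qquad \big(sY'-Y+\tfrac14W^2\big)'=0.
\end{equation}

(i) Let $s\to1$. Then $U,W\to0$, and $U'=2u_r$ has a finite limit. So $w'/w$ is continuous on $(0,1]$, and $W$ has the form given in (\ref{sys}). Also $2s(1-s)U''=-2\sin\theta\,\frac{du_r}{d\theta}\to0$, so $F,F'\to0$, while $F''$ stays bounded by (\ref{three}). Hence $Y,Y'\to0$. The last equation of (\ref{int}) now gives $(Y/s)'=-W^2/(4s^2)$, and integration gives the formula for $V'$. Since $W=O(1-s)$, this formula shows that $V'$ is bounded near $s=1$. So $V$ and $w''$ are continuous on $(0,1]$.

(ii) Write $W=\beta(1-s)\Omega$. With $t=1-\rho(1-s)$ we have
\[
\Omega(s)=\int_0^1\frac{d\rho}{w(t)^2},\qquad V'(s)=\frac{\beta^2s}4\int_0^1\rho^2\,\frac{\Omega(t)^2}{t^2}\,d\rho .
\]
These averages are bounded linear operations on $C^k(I)$. So $w\in C^k(I)$ implies $\Omega,V\in C^k(I)$, and then $w\in C^{k+2}(I)$ because $2s^2w''=Vw$. Each step preserves smooth dependence on parameters. By induction $w$, $\Omega$ and $V$ are jointly smooth in the parameters and in $s\in(0,1]$. Now
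\[
u=u_re_r+\frac{w'}w\,\sin\theta\,e_\theta+\frac{\beta\Omega}{4s}\,\sin\theta\,e_\phi ,
\]
and $s=\frac12(1+x_3)$, $\sin\theta\,e_\theta=x_3x-(0,0,1)$ and $\sin\theta\,e_\phi=(-x_2,x_1,0)$ are smooth on $\mathbb{S}^2$. So $u$ and $p$ are smooth on $\Sp$. Since (\ref{sys}) implies (\ref{int}), equation (\ref{NS}) holds off the $x_3$-axis, and by continuity on its positive half.
\end{proof}

We shall also use $h:=2sw'/w$, which satisfies
\begin{equation}\label{ric}
u_\theta\sin\theta=2(1-s)h,\qquad sh'=V+h-\tfrac12h^2 .
\end{equation}

\section{Classification of no-swirl solutions on $\Sp$}

\noindent\emph{Proof of Theorem \ref{thm1}:}
The swirl vanishes exactly when $\beta=0$, and then $V$ is a constant $\mu$. By Proposition \ref{red}, no-swirl solutions are smooth and correspond bijectively to the positive solutions on $(0,1]$ of Euler's equation
\begin{equation}\label{euler}
2s^2w''=\mu w,\qquad \mu\in\mathbb{R},
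\end{equation}
normalized by $w(1)=1$. In these terms $\tau=\lim_{s\to0}4sw'/w$ and $\sigma=w'(1)$. Let $b=\sqrt{|1+2\mu|}$.

If $\mu<-\frac12$, then $w=Cs^{1/2}\cos(\frac b2\ln s+C')$ has zeros accumulating at $0$, so there is no positive solution.

If $\mu=-\frac12$, then $w=s^{1/2}(1-c\ln s)$, which is positive if and only if $c\ge0$. Here $(\tau,\sigma)=(2,\frac12-c)$. This runs once through $J_2$ and the endpoint of $J_3$.

If $\mu>-\frac12$, then $w=As^{(1-b)/2}+(1-A)s^{(1+b)/2}$, which is positive if and only if $A\ge0$. For $A>0$ we get $(\tau,\sigma)=(2-2b,\frac{1+b}2-Ab)$, which runs once through $J_1$. For $A=0$ we get $(\tau,\sigma)=(2+2b,\frac{1+b}2)$, which runs once through the rest of $J_3$.

In each case $\mu=\tau(\tau-4)/8$, and computing $2sw'/w$ gives (\ref{hbar}). \qed

\section{Existence of solutions with nonzero swirl on $\Sp$}

\subsection{Framework of the proof}

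Write $\lambda=(\tau,\sigma)$. Let $\bar w$ be the solution of (\ref{euler}) corresponding to $\lambda$, now normalized by $2\bar w(\frac12)^2=1$. Since $\bar u_\theta=-2\frac{d}{d\theta}\ln\bar w$, this normalization gives
\begin{equation}\label{v}
v\sin\theta=\int_s^1\frac{dt}{\bar w^2}.
\end{equation}
We look for a solution of (\ref{sys}) with $w=\bar wm$ and $V=\mu+\beta^2q$, where $m(1)=1$ and $q(0)=0$. The first equation of (\ref{sys}) becomes
\begin{equation}\label{meq}
(\bar w^2m')'=\beta^2\,\frac{\bar w^2mq}{2s^2}.
\end{equation}
Put $G(t,s):=\bar w(t)^2/\bar w(s)^2$, and define three linear operators by
\begin{align*}
P_\lambda f(s)&:=\frac1{1-s}\int_s^1\frac{f(t)}{\bar w(t)^2}\,dt,\\
Qf(s)&:=\int_0^s\frac{y}{4(1-y)^3}\int_y^1\frac{(1-t)^2}{t^2}f(t)\,dt\,dy,\\
R_\lambda f(s)&:=\chi\int_0^sG(t,s)\frac{f(t)}{2t^2}\,dt-(1-\chi)\int_s^1G(t,s)\frac{f(t)}{2t^2}\,dt .
\end{align*}
The constant $\chi=\chi(\tau)$ is chosen below, and a term with coefficient zero is omitted. For any $\chi$ we have $(\bar w^2R_\lambda f)'=\bar w^2f/(2s^2)$. Set
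\begin{equation}\label{T}
\Omega:=P_\lambda(m^{-2}),\qquad q:=Q(\Omega^2),\qquad T_\lambda(m)(s):=\int_1^sR_\lambda(mq)\,dt .
\end{equation}
Then $W=\beta(1-s)\Omega$, so the second equation of (\ref{sys}) holds by the definition of $Q$. Equation (\ref{meq}) holds as soon as
\begin{equation}\label{fix}
m=1+\beta^2T_\lambda(m).
\end{equation}

It remains to choose $\chi$, an exponent $a$, and the range of $\lambda$.
\begin{itemize}
\item If $K\subset J_1$ or $K\subset J_2$, let $a=\frac18$. Let $\chi$ be smooth, with $\chi=0$ for $\tau\le\frac23$ and $\chi=1$ for $\tau\ge\frac34$. Let $\Lambda$ be a compact neighborhood of $K$ in $J_1$ or $J_2$, respectively.
\item If $K\subset J_3$, let $a=\frac\kappa2$ and $\chi\equiv1$. Let $\Lambda$ be a small compact neighborhood of $K$ in the line $\{\sigma=\frac\tau4\}$. On this whole line $\bar w$ is a multiple of $s^{\tau/4}$ and $\bar h=\frac\tau2$.
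\end{itemize}
In both cases $0<2a\le\kappa<1$, and there is $\epsilon>0$ such that on $\Lambda$
\begin{equation}\label{exps}
\frac\tau2\le1+a-\epsilon,\qquad
\frac\tau2\ge2a+2\epsilon\ \text{ where }\chi\ne0,\qquad
\frac\tau2\le\kappa-2\epsilon\ \text{ where }\chi\ne1.
\end{equation}
Derivatives in $\lambda$ are taken along $\Lambda$. Constants are uniform in $\lambda\in\Lambda$.

\subsection{Estimates of the operators}

\begin{lem}\label{kernel}
For every $k\ge0$ there is $C_k$ such that
\[
|\partial_\lambda^kG(t,s)|\le C_k\,(t/s)^{\tau/2}\max\{t/s,\,s/t\}^{\epsilon},\qquad 0<s,t\le1.
\]
\end{lem}

\begin{proof}
By (\ref{hbar}), $\bar h\to\frac\tau2$ as $s\to0$, uniformly on $\Lambda$, and each $\partial_\lambda^k\bar h$ is bounded on $\Lambda\times(0,1]$. Indeed, on $J_1$ the denominator lies between the positive numbers $1-2\sigma+b$ and $2b$, and $s^b|\ln s|^k$ is bounded. On $J_2$ we have $\bar h=1-2/(c^{-1}+|\ln s|)$ with $c=\frac12-\sigma>0$. On the line $\sigma=\frac\tau4$, $\bar h$ is constant in $s$.

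Since $\ln G(t,s)=\int_s^t\bar h(y)\,dy/y$, it follows, with $L=|\ln(t/s)|$, that
\[
\Big|\ln G-\frac\tau2\ln\frac ts\Big|\le C+\frac\epsilon2L,\qquad |\partial_\lambda^k\ln G|\le C_kL .
\]
Hence $|\partial_\lambda^kG|\le C_k(1+L)^k(t/s)^{\tau/2}e^{\epsilon L/2}$, which implies the lemma.
\end{proof}

Let $X_\gamma$ be the Banach space of $f\in C(0,1]$ with $\|f\|_\gamma:=\sup s^\gamma|f(s)|<\infty$.

\begin{lem}\label{ops}
The operators
\[
P_\lambda:X_0\to X_a,\qquad Q:X_{2a}\to X_{2a-1},\qquad R_\lambda:X_{2a-1}\to X_\kappa
\]
are bounded, and they are $C^\infty$ in $\lambda$ in the operator norm.
\end{lem}

\begin{proof}
For $P_\lambda$, note that $\bar w(t)^{-2}=2G(\frac12,t)$. By Lemma \ref{kernel} and (\ref{exps}), this function and all its $\lambda$-derivatives are $O(t^{-1-a})$, and
\[
\frac1{1-s}\int_s^1t^{-1-a}\,dt=\frac{s^{-a}}a\cdot\frac{1-s^a}{1-s}\le\frac{s^{-a}}a .
\]
For $Q$, if $\|f\|_{2a}\le1$, then
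\[
|(Qf)'(s)|\le\frac{s^{1-2a}}{4(1-s)}\int_s^1\frac{dt}{t^2}=\frac{s^{-2a}}4,\qquad\text{so}\qquad |Qf(s)|\le\frac{s^{1-2a}}{4(1-2a)} .
\]
For $R_\lambda$, Lemma \ref{kernel} and (\ref{exps}) show that $\partial_\lambda^k(\chi G)=O((t/s)^{2a+\epsilon})$ for $t<s$, and that $\partial_\lambda^k((1-\chi)G)=O((t/s)^{\kappa-\epsilon})$ for $t>s$. Since $2a\le\kappa$,
\[
\int_0^s\Big(\frac ts\Big)^{2a+\epsilon}t^{-1-2a}\,dt+\int_s^1\Big(\frac ts\Big)^{\kappa-\epsilon}t^{-1-2a}\,dt\le\frac2\epsilon\,s^{-\kappa}.
\]
These majorants do not depend on $\lambda$, and they apply to the $\lambda$-derivatives of the kernels of every order. Taylor's formula therefore gives smoothness in the operator norm.
\end{proof}

\subsection{Proof of Theorem \ref{thm2} (i)}

The map $m\mapsto m^{-2}$ is smooth from $\{\|m-1\|_0<1\}$ to $X_0$. Multiplication $X_\gamma\times X_{\gamma'}\to X_{\gamma+\gamma'}$ is bounded and bilinear. Integration from $1$ to $s$ is bounded from $X_\kappa$ to $X_0$, because $\kappa<1$. So by Lemma \ref{ops}, $(\lambda,m)\mapsto T_\lambda(m)\in X_0$ is smooth, and $T$ and $D_mT$ are bounded on $\Lambda\times B$, where $B=\{\|m-1\|_0\le\frac12\}$.

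Hence there is $\delta>0$ such that, for $|\beta|<\delta$, the right side of (\ref{fix}) maps $B$ into its interior and is a contraction with constant $\frac12$. Let $m\in B$ be its fixed point. Since $\mathrm{Id}-\beta^2D_mT$ is invertible, the implicit function theorem shows that $m\in X_0$ depends smoothly on $(\lambda,\beta)$. So do $q\in X_{2a-1}$ and $m'=\beta^2R_\lambda(mq)\in X_\kappa$.

By Proposition \ref{red}, the triple $(\beta,\bar wm,\mu+\beta^2q)$ defines a solution $(u,p)$ that is jointly smooth in $(\lambda,\beta)$ and the point of $\Sp$. Its swirl is nonzero when $\beta\ne0$.

We turn to the estimates. From (\ref{fix}), and from (\ref{meq}) written as $m''=\beta^2mq/(2s^2)-\bar hm'/s$, we get
\[
|m-1|\le C\beta^2,\qquad |m'|+s|m''|\le C\beta^2s^{-\kappa}.
\]
By (\ref{up}),
\[
u_r-\bar u_r=\Big(2s(1-s)\frac{m'}m\Big)',\qquad \frac{u_\theta-\bar u_\theta}{\sin\theta}=\frac{m'}m,\qquad u_\phi=\frac\beta{\sin\theta}\int_s^1\frac{dt}{\bar w^2m^2}.
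\]
In view of (\ref{v}) this proves (\ref{est}), and (\ref{est}) gives $\partial_\beta u|_{\beta=0}=v\,e_\phi$.

Finally we bound $v$. If $K\subset J_1$ or $K\subset J_2$, the formulas of Section 3 give $\bar w^{-2}\le Cs^{-1}(1+|\ln s|)^{-2}$. So $v\sin\theta\le C(1-s)$, and $v\le Cs^{-1/2}$. If $K\subset J_3$, then $v\sin\theta=(1-s)P_\lambda1\le C(1-s)s^{-a}$, so $v\le Cs^{-(1+\kappa)/2}$. Since $\cos\frac\theta2=s^{1/2}$, (\ref{conv}) follows from (\ref{est}). \qed

\section{Behavior of solutions near the south pole}

In this section $w$, $V$, $W$ and $h$ are the functions attached to a solution in Section 2.

\begin{lem}\label{L2}
For every solution, $V$ is nondecreasing, $V\ge-\frac12$, and $W\in L^2(0,1)$. If $h\ge\frac32$ near $s=0$, then the swirl vanishes.
\end{lem}

\begin{proof}
By (\ref{sys}), $V'\ge0$. Suppose $\mu:=V(s_0)<-\frac12$ for some $s_0$. Then $V\le\mu$ on $(0,s_0]$. By Sturm's comparison theorem, $w$ has a zero in each closed interval bounded by two zeros in $(0,s_0]$ of a nontrivial solution of (\ref{euler}). Such zeros exist by Section 3, while $w>0$. So $V\ge-\frac12$, and
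\[
V(1)+\frac12\ge\int_0^1V'\,ds\ge\frac14\int_0^1s\int_s^1\frac{W^2}{t^2}\,dt\,ds=\frac18\int_0^1W^2\,dt .
\]
If $h\ge\frac32$ near $0$, then $w\le Cs^{3/4}$ there. So $|W|\ge c|\beta|s^{-1/2}$ for small $s$, with $c>0$. This is square integrable only if $\beta=0$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm2} (ii):}
We have $\bar u_\theta\sin\theta=\tau(1-s)$ and $\sin\theta\le2\cos\frac\theta2$. So the hypothesis gives $u_\theta\sin\theta>3$ near $S$. Then $h>\frac32$ near $s=0$ by (\ref{ric}), and Lemma \ref{L2} applies. \qed

\medskip

\noindent\emph{Proof of Corollary \ref{cor}:}
For $\tau<3$, apply Theorem \ref{thm2} with $K=\{(\tau,\frac\tau4)\}$. By (\ref{est}), $u_\theta\sin\theta\to\tau$ at $S$. For $\tau>3$, apply Lemma \ref{L2}.

Let $\tau=3$, so that $h\to\frac32$ as $s\to0$. By (\ref{ric}), $sh'\to V(0^+)+\frac38$, and this limit is zero because $h$ is bounded. Hence $V\ge-\frac38$ and
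\[
sh'\ge\tfrac12\big(h-\tfrac12\big)\big(\tfrac32-h\big).
\]
Choose $s_0$ with $h>\frac12$ on $(0,s_0]$. If $h(s_1)<\frac32$ for some $s_1\le s_0$, this inequality gives $h\le h(s_1)$ on $(0,s_1]$, which contradicts $h\to\frac32$. So $h\ge\frac32$ on $(0,s_0]$, and Lemma \ref{L2} applies again. \qed

\medskip

The last proposition justifies Remark \ref{rmk1}. It is not used in the proofs above. For $\tau>2$ it can also be seen from \cite[Theorem 1.4 (ii)]{LLY}.

\begin{prop}\label{sharp}
Let $(\tau,\sigma)\in J_3$ with $\tau<3$. Let $u(\beta)$ be any family of solutions, smooth on $(-\delta,\delta)\times(\Sp)$, with $u(0)=u_{\tau,\sigma}$ and $\partial_\beta u|_{\beta=0}=v\,e_\phi$. Then (\ref{printed}) fails.
\end{prop}

\begin{proof}
Suppose (\ref{printed}) holds. Then $W\to0$ and $u_\theta\sin\theta\to\tau(1-s)$ uniformly as $\beta\to0$. Let $\beta\ne0$ be small, so that $W\not\equiv0$.

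If $\tau>2$, then $h\ge1$ near $s=0$. So $w\le Cs^{1/2}$ there and $W$ is unbounded, a contradiction.

Let $\tau=2$, so that $h\equiv1$ and $V\equiv-\frac12$ at $\beta=0$. The hypothesis on $\partial_\beta u$ and (\ref{v}) give, at $s=\frac12$,
\[
h=1+O(\beta^2),\qquad V=-\tfrac12+O(\beta^2),\qquad W'=-2\beta+O(\beta^2).
\]
For $s\le\frac12$, (\ref{ric}) and the monotonicity of $V$ give $sh'\le V(\frac12)+\frac12\le C\beta^2$. Hence $h\ge1-C\beta^2(1+|\ln s|)$. Since $w^2W'$ is constant,
\[
|W'(s)|=|W'(\tfrac12)|\exp\int_s^{1/2}\frac{h(t)}t\,dt\ge\frac{c|\beta|}s\qquad\text{for }e^{-1/|\beta|}\le s\le\tfrac12,
\]
with $c>0$ independent of $\beta$. As $W$ is monotone and $W(1)=0$, we get $\sup|W|\ge c(1-|\beta|\ln2)$. This does not tend to $0$, a contradiction.
\end{proof}

\end{document}
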